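\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\PP{\mathbb{P}}
\def\Om{\Omega}
\def\dO{{\partial\Omega}}
\def\la{\lambda}
\def\si{\sigma}
\def\eps{\varepsilon}
\def\om{\omega}
\def\tg{{\mathrm{tan}}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Dv}{Div}
\DeclareMathOperator{\dist}{dist}
\newcommand{\sk}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[A sharp criterion for Stokes operators on unbounded domains]{A sharp criterion for the $H^\infty$-calculus of Stokes operators with Hodge, Navier, and Robin boundary conditions on unbounded domains}
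\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Om\subset\R^d$ be a uniform $C^{2,1}$-domain and $1<q<\infty$. We prove that the shifted Stokes operator with Hodge boundary conditions always has a bounded $H^\infty$-calculus in $L^q_\si(\Om)$. For Robin and Navier conditions we show that a realization with a bounded $H^\infty$-calculus exists as soon as some realization generates a $C_0$-semigroup, and we characterize when this happens. For a nondegenerate Robin coefficient the criterion is that vector fields supported near the boundary have a Helmholtz decomposition. The criterion holds for all $q\ge2$ on simply connected planar domains and on Lipschitz epigraphs. It cannot be omitted: in every dimension there is a uniformly smooth domain on which the Stokes semigroup fails to exist in $L^q_\si(\Om)$ for every $q\ne2$, under every Navier condition and under the no-slip condition.
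\end{abstract}

\maketitle

\section{Introduction}

On an unbounded domain the Helmholtz decomposition $L^q(\Om)^d=L^q_\si(\Om)\oplus G^q(\Om)$ can fail for $q\neq2$, however smooth the boundary is \cite{MB}. This paper determines how much of it is needed for an $L^q$-theory of the Stokes operator with slip boundary conditions.

For the no-slip condition on uniform $C^3$-domains, the Helmholtz decomposition implies maximal regularity and a bounded $H^\infty$-calculus \cite{GHHS,GK,KT}. It is not necessary for analyticity of the semigroup, as was shown in \cite{BGMST} for sector-like and other graph domains and $q\ge2$. On general domains one can work in $L^q\cap L^2$ or $L^q+L^2$ instead of $L^q$, see \cite{FKS,FR}. Hobus and Saal \cite{HS} obtained analytic semigroups in $L^q_\si(\Om)$ for slip conditions under a density assumption and a generalized Helmholtz decomposition. They also showed that, in their setting, this decomposition is equivalent to well-posedness of the resolvent problem for \emph{arbitrary} data in $L^q(\Om)^d$. This does not settle the case of solenoidal data, which is the one that matters for the semigroup.

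The strongest results we know of are due to Kunstmann \cite{K}. For Hodge conditions he proves a bounded $H^\infty$-calculus if $L^q_\si(\Om)$ is invariant under the semigroup of the Hodge Laplacian \cite[Theorem 4.11]{K}. He verifies invariance for $q\le\frac d{d-1}$, for $q\ge2$, and in the Helmholtz case, and expects it to fail in general \cite[Remark 4.7(b)]{K}. For Robin conditions \cite[Theorem 5.5]{K} he assumes in addition that
\begin{equation}\label{eq:old}
 L^q(\Om)^d=L^q_\si(\Om)\oplus\widehat G^q(\Om)\quad\text{for a closed subspace }\widehat G^q(\Om)\subseteq G^q(\Om).
\end{equation}

We show that the first hypothesis is always satisfied (Theorem~\ref{thm:hodge}), and we replace the second by a necessary and sufficient condition (Theorem~\ref{thm:main}). Thus there is a dichotomy: either no realization of the Robin Stokes operator generates a $C_0$-semigroup in $L^q_\si(\Om)$, or there is one with the expected domain in $W^{2,q}$ and a bounded $H^\infty$-calculus of arbitrarily small angle. The second alternative holds for \emph{all} Robin coefficients exactly when fields supported within bounded distance of $\dO$ split, boundedly and linearly, into a solenoidal field and a gradient. We verify the second alternative for $q\ge2$ on simply connected planar domains and on Lipschitz epigraphs (Theorem~\ref{thm:classes}), which includes cases where \eqref{eq:old} fails for all $q>4$. One might hope that no hypothesis is needed at all, as for Hodge conditions. Theorem~\ref{thm:counter} disproves this for every $q\neq2$. That counterexample also covers the no-slip condition; our positive results do not.

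We build on the theory of the Hodge Laplacian in \cite{HS,K} and follow these papers in viewing Robin conditions as perturbations of Hodge conditions. Lifting a boundary perturbation into the domain is an idea of Greiner \cite{Gre}, and the use of integrable remainders in the $H^\infty$-calculus is as in \cite{AHS,K}. The Neumann problem for the pressure, with a surface divergence as datum, is central in \cite{AG}. On bounded Lipschitz domains, a calculus for the Hodge Stokes operator beyond the Helmholtz range was found in \cite{MM}.

Section~\ref{sec:pre} lists the results we quote. Section~\ref{sec:hodge} treats Hodge conditions and Section~\ref{sec:robin} contains the characterization. Section~\ref{sec:classes} gives the two classes of domains and Section~\ref{sec:counter} the counterexample. A lifting lemma is proved in the appendix.

\subsection*{Notation}
We write $\|\cdot\|_q$ for the norm of $L^q(\Om)$, $q'$ for the dual exponent, and $\sk fg=\int_\Om f\cdot g$ for the bilinear pairing of vector or matrix fields. The closed sector of half-angle $\theta$ around $(0,\infty)$ is $\Sigma_\theta$. Constants in $\lesssim$ never depend on the resolvent parameter $\la$. For the $H^\infty$-calculus and maximal regularity see \cite{KW}.

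\section{Preliminaries}\label{sec:pre}

\subsection{Domains and function spaces}
Throughout, $d\ge2$, $q\in(1,\infty)$, and $\Om\subsetneq\R^d$ is a uniform $C^{2,1}$-domain \cite[Definition 2.1]{K}. We fix an extension $N\in W^{2,\infty}(\Om)^d$ of the outer unit normal $\nu$ which is supported in $\Om_1$, where
$\Om_r:=\{x\in\Om:\dist(x,\dO)<r\}$. For $0<t\le1$ let $\chi_t$ be smooth, equal to $1$ on $\Om_{t/4}$ and to $0$ on $\Om\setminus\Om_{t/2}$, with $|\nabla^k\chi_t|\lesssim t^{-k}$. Put $\chi:=\chi_1$. Let $\mathcal E$ be Stein's extension operator.

Let $X=L^q_\si(\Om)$ be the closure in $L^q(\Om)^d$ of the space $C^\infty_{c,\si}$ of solenoidal test fields, and put $X^k:=X\cap W^{k,q}(\Om)^d$. Let $G^q$ be the space of gradients in $L^q(\Om)^d$. Then $X$ and $G^{q'}$ are annihilators of each other. The Helmholtz projection in $L^2$ is denoted by $\PP$. By \cite[Theorem 1.2]{FKS},
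\begin{equation}\label{eq:FKS}
 L^2_\si\cap L^q\subseteq L^q_\si\quad(q\ge2),\qquad L^q_\si\cap G^q=\{0\}\quad(q\le2).
\end{equation}

\subsection{Boundary conditions}
Let $D_\pm u:=(\partial_ju_k\pm\partial_ku_j)_{j,k}$. For a bounded Lipschitz function $B:\dO\to\C^{d\times d}$, which we extend to $\Om$, the Robin condition is
\begin{equation}\label{eq:robin}
 \nu\cdot u=0,\qquad (D_-u)\nu=[Bu]_\tg\quad\text{on }\dO,
\end{equation}
and we put $D_B=D_B^q:=\{u\in X^2:\eqref{eq:robin}\text{ holds}\}$, with the $W^{2,q}$-norm. The Hodge condition is the case $B=0$. Navier's condition with friction $\alpha\in[0,\infty)$,
\begin{equation}\label{eq:navier}
 \nu\cdot u=0,\qquad \alpha u+[(D_+u)\nu]_\tg=0\quad\text{on }\dO,
\end{equation}
is the case $B=\alpha+2\mathcal W$, where $\mathcal W=-\nabla_\tg\nu$ is the Weingarten map \cite[Section 2.1]{K}. We call $B$ \emph{nondegenerate} if $|[B\xi]_\tg|\ge c|\xi|$ for some $c>0$ and all complex tangent vectors $\xi$ of $\dO$.

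For a skew-symmetric matrix field $F$ let $(\Dv F)_j:=\sum_k\partial_kF_{jk}$. Then $-\Delta u=\Dv D_-u-\nabla\dv u$, and for $F\in W^{1,q}$, $v\in W^{1,q'}$ Gauss' theorem gives
\begin{equation}\label{eq:green}
 \sk{\Dv F}v=\tfrac12\sk F{D_-v}+\int_\dO F\nu\cdot v .
\end{equation}
With $a\wedge b:=ab^T-ba^T$ we set $Mu:=(Bu)\wedge N$, so that $(Mu)\nu=[Bu]_\tg$ on $\dO$.

\begin{lemma}\label{lem:div}
If $F\in W^{1,q}(\Om)^{d\times d}$ is skew-symmetric and $F\nu=0$ on $\dO$, then $\Dv F\in X$.
\end{lemma}

\begin{proof}
Multiplication by a cut-off preserves $F\nu=0$, so we may assume that $F$ has bounded support. Let $\nabla\phi\in G^{q'}$. Since $\phi\in W^{1,q'}_{\rm loc}(\overline\Om)$, it is a $W^{1,q'}$-limit of functions $\phi_n\in C_c^\infty(\overline\Om)$ near the support of $F$. By \eqref{eq:green}, $\sk{\Dv F}{\nabla\phi_n}=0$. Hence $\Dv F$ annihilates $G^{q'}$.
\end{proof}

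\subsection{The Hodge Laplacian}
For $|\la|\ge1$ put $\|u\|_{k,\la}:=\sum_{j\le k}|\la|^{(k-j)/2}\|\nabla^ju\|_q$. Uniformly in $\la$ we have $\|u\|_{1,\la}\le|\la|^{-1/2}\|u\|_{2,\la}$ and $\|u\|_{2,\la}\simeq|\la|\|u\|_q+\|u\|_{W^{2,q}}$. Let $\Delta_H$ be the Laplacian in $L^q(\Om)^d$ on the $W^{2,q}$-fields with $\nu\cdot u=0$ and $(D_-u)\nu=0$, and let $R_\la:=(\la-\Delta_H)^{-1}$. We use three known facts.

\smallskip
(H1) \cite[Theorem 6.1]{HS}. Let $\si<\pi$, let $\la\in\Sigma_\si$ be large, $f\in L^q(\Om)^d$, and $g\in W^{1,q}(\Om)^d$. The problem
\[
 (\la-\Delta)u=f\ \text{ in }\Om,\qquad \nu\cdot u=0,\quad (D_-u)\nu=g_\tg\ \text{ on }\dO
\]
has a unique solution $u=R_\la f+S_\la g$ in $W^{2,q}$, and $\|u\|_{2,\la}\lesssim\|f\|_q+\|g\|_{1,\la}$.

(H2) \cite[Corollary 3.9, Remark 3.11]{K}. The spectrum of $\Delta_H$ lies in $(-\infty,0]$. The operators $R_\la$ are consistent for different $q$, and $\sk{R_\la f}g=\sk f{R_\la g}$.

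(H3) \cite[Theorem 3.12, Corollaries 3.14, 3.15]{K}. For $\delta,\theta>0$ the operator $\delta-\Delta_H$ has a bounded $H^\infty(\Sigma_\theta)$-calculus. For $s\in(0,1)\setminus\{\frac1{2q},\frac12+\frac1{2q}\}$, the domain of $(\delta-\Delta_H)^s$ consists of the $u\in H^{2s,q}(\Om)^d$ with $\nu\cdot u=0$ if $2s>\frac1q$, and with $(D_-u)\nu=0$ as well if $2s>1+\frac1q$.

\section{The Stokes operator with Hodge boundary conditions}\label{sec:hodge}

\begin{theorem}\label{thm:hodge}
For every uniform $C^{2,1}$-domain and every $q\in(1,\infty)$, the spaces $L^q_\si(\Om)$ and $G^q$ are invariant under $R_\la$, $\la\notin(-\infty,0]$, and under $e^{t\Delta_H}$. The part $A_H$ of $-\Delta_H$ in $L^q_\si(\Om)$ has domain $D_0$, and $\delta+A_H$ has a bounded $H^\infty(\Sigma_\theta)$-calculus for all $\delta,\theta>0$.
\end{theorem}

\begin{proof}
Let $\la>0$, $f\in C^\infty_{c,\si}$, $u=R_\la f\in W^{2,2}\cap W^{2,q}$, and $w=\dv u$. Then
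\[
 \la u+\Dv D_-u-\nabla w=f .
\]
Pairing with $\nabla\overline w\in G^2$ and using Lemma~\ref{lem:div} in $L^2$ gives $\la\|w\|_2^2+\|\nabla w\|_2^2=0$. So $w=0$, and $\la u=f-\Dv D_-u$ belongs to $X$ by Lemma~\ref{lem:div} in $L^q$. By density $R_\la X\subseteq X$. This extends to the other $\la$ by analyticity and to the semigroup by Euler's formula. Invariance of $G^q$ follows by duality. The calculus in (H3) now restricts to $X$.
\end{proof}

In the same way the H\"ormander calculus of \cite[Theorem 4.11]{K} holds for all $q$, and
\begin{equation}\label{eq:fracH}
 D((1+A_H)^s)=X\cap D((1-\Delta_H)^s),
\end{equation}
see \cite[Corollary 4.13]{K}. In particular $D((1+A_H)^{1/2})=X^1$, so $D_0$ is dense in $X^1$.

The next operator, which is bounded on every domain, will replace the Helmholtz projection at high frequencies.

\begin{lemma}\label{lem:P}
Let $P:=\Dv D_-R_1$.

{\rm(i)} $P$ maps $L^q(\Om)^d$ boundedly into $X$ and vanishes on $G^q$. The operator $I-R_1-P$ maps into $G^q$ and vanishes on $X$.

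{\rm(ii)} $P$ is symmetric and commutes with $R_\la$.

{\rm(iii)} If $z\in W^{2,q}$ and $\nu\cdot z=0$, then $\|Pz\|_{2,\la}\lesssim\|z\|_{2,\la}$.
\end{lemma}

\begin{proof}
(i) follows from Lemma~\ref{lem:div}, Theorem~\ref{thm:hodge}, and $I-R_1-P=-\nabla\dv R_1$. Thus $P=(I-R_1)\PP$ in $L^2$, which gives (ii) by consistency. For (iii), two integrations by parts give $\sk z{\nabla\dv R_1g}=\sk{R_1\nabla\dv z}g$. By (ii), therefore, $Pz=z-R_1z+R_1\nabla\dv z$. So $\|Pz\|_{W^{2,q}}\lesssim\|z\|_{W^{2,q}}$, and $\|Pz\|_q\lesssim\|z\|_q$ by (i).
\end{proof}

For skew-symmetric $F\in W^{1,q}$ and large $\la\in\Sigma_\si$ we put $E_\la F:=R_\la\Dv F+S_\la(FN)$. Thus $w=E_\la F$ solves $(\la-\Delta)w=\Dv F$ with $\nu\cdot w=0$ and $(D_-w)\nu=F\nu$.

\begin{lemma}\label{lem:E}
We have $E_\la F\in X^2$, $\|E_\la F\|_{2,\la}\lesssim\|F\|_{1,\la}$, and $\|E_\la F\|_q\lesssim|\la|^{-1/2}\|F\|_q$.
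\end{lemma}

\begin{proof}
The first estimate is (H1). Test the equation with $R_\la g$ and use \eqref{eq:green}. The boundary terms cancel, and we get $\sk{E_\la F}g=\frac12\sk F{D_-R_\la g}$. This gives the second estimate. The right-hand side vanishes for $g\in G^{q'}$ by Theorem~\ref{thm:hodge}, so $E_\la F\in X$.
\end{proof}

\section{The Stokes operator with Robin boundary conditions}\label{sec:robin}

\subsection{Realizations}
Without a Helmholtz projection there is no distinguished Stokes operator. We therefore admit every operator that solves the Stokes system in the very weak sense.

\begin{definition}
A linear operator $A$ in $X$ is a \emph{realization} (of the Robin Stokes operator) if $\sk{Au}v=-\sk u{\Delta v}$ for all $u\in D(A)$ and $v\in D^{q'}_{B^T}$. It is \emph{full} if $D(A)=D_B$ and $A:D_B\to X$ is bounded.

A bounded operator from a Banach space into $L^q(\Om)^d$ is \emph{decomposable} if it is the sum of a bounded linear operator into $X$ and a bounded linear operator into $G^q$.
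\end{definition}

Fix a large $\mu>0$ and put $J:=I-E_\mu M$. By Lemma~\ref{lem:E}, $E_\mu M$ maps into $X$ and has norm at most $\frac12$ on $(W^{k,q},\|\cdot\|_{k,\mu})$ for $k=0,1,2$. So $J$ is an automorphism of these spaces and of $X$, $X^1$, $X^2$. Moreover
\begin{equation}\label{eq:J}
 (D_-Ju)\nu=(D_-u)\nu-[Bu]_\tg,\qquad\text{hence}\quad JD_B=D_0 .
\end{equation}
Consequently $D_B$ is dense in $X^1$. Taking $\mu$ large for both $q$ and $2$, we also see that $D_B^q\cap D_B^2\supseteq J^{-1}R_1C^\infty_{c,\si}$ is dense in $D_B^q$.

\begin{prop}\label{prop:reg}
$A$ is a realization if and only if $D(A)\subseteq D_B$ and $Au+\Delta u\in G^q$ for all $u\in D(A)$.
\end{prop}

\begin{proof}
Sufficiency follows from \eqref{eq:green}. Conversely, let $u\in D(A)$ and $f=Au$. Let $J'$ and $M'$ be the operators belonging to $B^T$ and $q'$.

\emph{Step 1: $u\in W^{1,q}$.} For $g\in L^{q'}_\si$ put $v=(J')^{-1}R_\mu g\in D^{q'}_{B^T}$. Then $(\mu-\Delta)v=g+\Dv M'v$, so by (H3)
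\[
 |\sk ug|=|\sk{\mu u+f}v-\sk u{\Dv M'v}|\le C\|R_\mu g\|_{W^{1,q'}}\le C'\|R_\mu^{1/2}g\|_{q'} .
\]
For arbitrary $g\in L^{q'}(\Om)^d$ we have $\sk ug=\sk u{R_1g}+\sk u{Pg}$. As $R_1$ and $P$ commute with $R_\mu^{1/2}$, the bound by $\|R_\mu^{1/2}g\|_{q'}$ holds for all such $g$. Hence $u\in D((\mu-\Delta_H)^{1/2})\subseteq W^{1,q}$.

\emph{Step 2: $u\in D_B$.} Put $z=R_\mu(\mu u+f)+S_\mu(Bu)\in W^{2,q}$ and $y=u-z$. For $v\in D^{q'}_{B^T}$ we have $\sk u{(\mu-\Delta)v}=\sk{(\mu-\Delta)z}v$. By \eqref{eq:green} both sides produce the boundary term $\int_\dO Bu\cdot v$, so
\[
 \mu\sk yv+\tfrac12\sk{D_-y}{D_-v}=0 .
\]
By density this holds for all $v\in W^{1,q'}\cap L^{q'}_\si$. Choosing $v=R_\mu g$ with $g\in L^{q'}_\si$ gives $\sk yg=0$, that is, $y\in G^q$. By Lemma~\ref{lem:P}, $u=R_1u+Pz\in W^{2,q}$. Since $D_-u=D_-z$, we get $u\in D_B$. Finally $f+\Delta u=-(\mu-\Delta)y\in G^q$.
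\end{proof}

So a full realization exists if and only if $\Delta:D_B\to L^q(\Om)^d$ is decomposable. This means that one can choose $\nabla p\in G^q$, depending linearly and boundedly on $u\in D_B$, with $\sk{\nabla p}{\nabla\phi}=\sk{\Delta u}{\nabla\phi}$ for all $\nabla\phi\in G^{q'}$. By \eqref{eq:green} this is the weak form of the stationary problem
\[
 \Delta p=0\ \text{ in }\Om,\qquad \partial_\nu p=\dv_\dO[Bu]_\tg\ \text{ on }\dO .
\]

\subsection{The main result}

\begin{theorem}\label{thm:main}
Let $\Om$ be a uniform $C^{2,1}$-domain, $q\in(1,\infty)$, and let $B$ be bounded and Lipschitz. Consider the following statements.
\begin{itemize}
\item[(a)] For some realization $A$, the operator $-A$ generates a $C_0$-semigroup in $L^q_\si(\Om)$.
\item[(b)] For some realization $A$, some $\om$, and some $\theta<\frac\pi2$, the operator $\om+A$ is densely defined and has a bounded $H^\infty(\Sigma_\theta)$-calculus in $L^q_\si(\Om)$.
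\item[(c)] $\Delta:D_B\to L^q(\Om)^d$ is decomposable.
\item[(d)] For every $r>0$, extension by zero $L^q(\Om_r)^d\to L^q(\Om)^d$ is decomposable.
\end{itemize}
Then {\rm(a)}, {\rm(b)}, {\rm(c)} are equivalent and follow from {\rm(d)}. If $B$ is nondegenerate, all four are equivalent.

Moreover, for \emph{every} full realization $A$ and every $\theta\in(0,\frac\pi2)$ there is $\om>0$ such that $\om+A$ has a bounded $H^\infty(\Sigma_\theta)$-calculus.
\end{theorem}

Condition \eqref{eq:old} makes the identity decomposable, so it implies (d), and the operator of \cite[Theorem 5.5]{K} is a full realization. The implication (b)$\Rightarrow$(a) is clear. For the other implications we use the operator
\[
 A^\circ u:=\Dv(D_-u-Mu)=-\Delta u-\Dv Mu,\qquad u\in D_B .
\]
By Lemma~\ref{lem:div} it maps $D_B$ boundedly into $X$ on every domain. Since $\Dv Mu$ is supported in $\Om_1$, this already proves (d)$\Rightarrow$(c).

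\begin{proof}[Proof of the last assertion, and hence of {\rm(c)$\Rightarrow$(b)}]
Let $A$ be full and put $\Gamma:=A-A^\circ:D_B\to X$. Since $\Gamma u-\Dv Mu\in G^q$, Lemma~\ref{lem:P} gives $\Gamma=P\Dv M+R_1\Gamma$. Thus
\[
 A=A^\flat+R_1\Gamma,\qquad A^\flat:=A^\circ+P\Dv M,\qquad D(A^\flat)=D_B .
\]
Let $\si=\pi-\theta/2$ and let $\la\in\Sigma_\si$ be large.

\emph{Step 1: the resolvent of $A^\flat$.} Put $K_\la:=E_\la M-R_\la P\Dv M$. It maps $X^1$ into $X^2$, with $\|K_\la u\|_{2,\la}\lesssim\|u\|_{1,\la}$. By (H1), a field $u\in X^1$ lies in $D_B$ and solves $(\la+A^\flat)u=f$ if and only if $u=R_\la f+K_\la u$. The norm of $K_\la$ on $(X^1,\|\cdot\|_{1,\la})$ is $O(|\la|^{-1/2})$. Hence $R^\flat_\la:=(\la+A^\flat)^{-1}=(I-K_\la)^{-1}R_\la$ exists, and
\begin{equation}\label{eq:flat}
 \|(R^\flat_\la-R_\la)f\|_{2,\la}\lesssim|\la|^{-1/2}\|f\|_q .
\end{equation}

\emph{Step 2: the resolvent of $A$.} We have $R_\la R_1=(R_1-R_\la)/(\la-1)$. Together with \eqref{eq:flat} this yields
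\[
 \|R^\flat_\la R_1\|_{X\to D_B}\lesssim|\la|^{-1/2},\qquad
 \|R^\flat_\la R_1-\la^{-1}R_1\|_{X\to X}\lesssim|\la|^{-3/2}.
\]
A Neumann series in $D_B$ shows that $R^A_\la:=(\la+A)^{-1}=(I+R^\flat_\la R_1\Gamma)^{-1}R^\flat_\la$ exists and that $\|R^A_\la-R^\flat_\la\|_{X\to D_B}\lesssim|\la|^{-1/2}$. Therefore, in the operator norm of $X$,
\[
 R^A_\la=R^\flat_\la-R^\flat_\la R_1\Gamma R^A_\la=R_\la-\la^{-1}R_1\Gamma R^\flat_\la+O(|\la|^{-3/2}).
\]

\emph{Step 3: the calculus.} Fix $\om$ so large that all this holds for $\la\in\om+\Sigma_\si$. The operator $V:=R_1\Gamma R^\flat_\om$ is bounded in $X$. The resolvent identity gives $R_1\Gamma R^\flat_\la=V-(\la-\om)VR^\flat_\la$, and so
\[
 R^A_\la=(I+V)R_\la-\la^{-1}V+O(|\la|^{-3/2}),\qquad\la\in\om+\Sigma_\si .
\]
In particular $\om+A$ is sectorial of angle at most $\theta/2$. Let $m$ be bounded and holomorphic in the interior of $\Sigma_\theta$, with polynomial decay at $0$ and $\infty$. Insert the last formula, with $\la=\om-z$, into the Cauchy integral for $m(\om+A)$. The remainder is integrable, and we obtain
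\[
 m(\om+A)=(I+V)\,m(\om+A_H)-m(\om)V+O(\|m\|_\infty).
\]
Theorem~\ref{thm:hodge} completes the proof.
\end{proof}

\begin{proof}[Proof of {\rm(a)$\Rightarrow$(c)}]
Let $A$ be as in (a). Then $\|\la(\la+A)^{-1}\|\lesssim1$ for large $\la>0$, and $D(A)\subseteq D_B$ by Proposition~\ref{prop:reg}. We show that every $u\in D_B$ is the sum of an element of $D(A)$, a field with zero boundary values, and a small error. Put
\[
 Yu:=(\la+A)^{-1}(\la+A^\circ)u,\qquad w:=u-Yu\in D_B .
\]
Then $\|AYu\|_q+\la\|w\|_q\lesssim\|u\|_{2,\la}$. With $\nabla p:=AYu+\Delta Yu\in G^q$ we have $(\la-\Delta)w=\Dv Mu+\nabla p$. By (H1),
\[
 w=z+R_\la\nabla p,\qquad z:=R_\la\Dv Mu+S_\la(Bw).
\]
We have no estimate for $\nabla p$, but $PR_\la\nabla p=0$. So $Pw=Pz$, and Lemma~\ref{lem:P}(iii) and (H1) give
\[
 \|Pw\|_{2,\la}\lesssim\|z\|_{2,\la}\lesssim\la^{-1/2}\big(\|u\|_{2,\la}+\|w\|_{2,\la}\big).
\]
Now $w=R_1w+Pw$ and $\|R_1w\|_{2,\la}\lesssim\la\|w\|_q$. For large $\la$ we can absorb, and get
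\[
 \|w\|_{2,\la}\lesssim\|u\|_{2,\la},\qquad\|Pw\|_{2,\la}\lesssim\la^{-1/2}\|u\|_{2,\la}.
\]
With $\Lambda_\eps$ from Lemma~\ref{lem:lift}(ii) define
\[
 Zu:=(I-\Lambda_\eps)R_1w,\qquad\Theta u:=\Lambda_\eps R_1w+Pw .
\]
The field $Zu\in X^2$ satisfies $Zu=0$ and $(D_-Zu)\nu=0$ on $\dO$. So $Zu\in D_B\cap D_0$ and $\Delta Zu\in X$. It follows that $\Theta u=w-Zu\in D_B$ and
\begin{equation}\label{eq:split}
 (I-\Theta)u=Yu+Zu .
\end{equation}
Furthermore $\|\Lambda_\eps R_1w\|_{2,\la}\lesssim(\eps\la+C_\eps)\|w\|_q$, and hence
\[
 \|\Theta u\|_{2,\la}\le C\big(\eps+C_\eps\la^{-1}+\la^{-1/2}\big)\|u\|_{2,\la}
\]
with $C$ independent of $\eps$ and $\la$. Choose first $\eps$ small and then $\la$ large. Then $I-\Theta$ is an automorphism of $D_B$. By \eqref{eq:split}, $-\Delta(I-\Theta)u=(AYu-\Delta Zu)-\nabla p$, where the bracket defines a bounded operator $D_B\to X$. So $\Delta(I-\Theta)$ is decomposable, and (c) follows.
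\end{proof}

\begin{proof}[Proof of {\rm(c)$\Rightarrow$(d)} for nondegenerate $B$]
Fix $r\ge1$, let $\iota$ be the extension operator in (d), and write $\equiv$ for equality modulo decomposable operators. We construct a bounded $W:L^q(\Om_r)^d\to W^{2,q}(\Om)^d$ with $\iota\equiv-\Delta W$, and operators $Q_t:W^{2,q}(\Om)^d\to L^q(\Om_r)^d$ with $-\Delta\equiv\iota Q_t$ and $\|Q_t\|\to0$ as $t\to0$. Then $\iota(I-Q_tW)\equiv0$, and (d) follows by inverting $I-Q_tW$.

\emph{Step 1: construction of $W$.} Let $\Delta_D$ be the Dirichlet Laplacian, with domain $W^{2,q}\cap W^{1,q}_0$ (see \cite[Section 3.1]{Lun}), acting componentwise. Put $w_\eps=(\eps-\Delta_D)^{-1}\iota f$. Domination by the resolvent on $\R^d$ shows that $\|\eps w_\eps\|_q\le\|f\|_q$ and that $\eps w_\eps\to0$ in $L^q$ as $\eps\to0$. We claim that, uniformly in $\eps$,
\begin{equation}\label{eq:collar}
 \|w_\eps\|_{L^q(\Om_r)}\lesssim\|f\|_q .
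\end{equation}
By duality it suffices to consider $q\ge2$, and we may take $f$ real and scalar. Put $\vartheta=|w_\eps|^{q/2-1}w_\eps\in W^{1,2}_0(\Om)$. Testing with $|w_\eps|^{q-2}w_\eps$ gives $\|\nabla\vartheta\|_2^2\lesssim\|f\|_q\|w_\eps\|^{q-1}_{L^q(\Om_r)}$. Every ball of radius $2r$ centred on $\dO$ contains a ball of fixed size outside $\Om$. So Poincar\'e's inequality gives $\|\vartheta\|_{L^2(\Om_r)}\lesssim\|\nabla\vartheta\|_2$, which proves \eqref{eq:collar}.

Since $\|\Delta w_\eps\|_q\le2\|f\|_q$, interior estimates and \eqref{eq:collar} bound $\nabla w_\eps$ in $L^q$ on the support of $\nabla\chi$. Hence $\|\chi w_\eps\|_{W^{2,q}}\lesssim\|\chi w_\eps\|_q+\|\Delta(\chi w_\eps)\|_q\lesssim\|f\|_q$. For $y_\eps=(1-\chi)w_\eps\in W^{2,q}(\R^d)$ the Calder\'on--Zygmund inequality gives $\|\nabla^2y_\eps\|_q\lesssim\|\Delta y_\eps\|_q\lesssim\|f\|_q$. Now
\[
 \iota f-\eps w_\eps=-\Delta(\chi w_\eps)+\Dv D_-y_\eps-\nabla\dv y_\eps ,
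\]
and the last two terms lie in $X$ and $G^q$, respectively. All spaces are separable and reflexive. So along a sequence $\eps\to0$ the maps from $f$ to $\chi w_\eps$ and to these two terms converge in the weak operator topology. The limit of $f\mapsto\chi w_\eps$ is the required $W$.

\emph{Step 2: construction of $Q_t$.} By nondegeneracy there is $B^\sharp\in W^{1,\infty}(\Om)^{d\times d}$ which on $\dO$ inverts the map $\xi\mapsto[B\xi]_\tg$ of each tangent space. For $w\in W^{2,q}$ and a standard mollifier $\varrho_t$ put
\[
 h:=(D_-w)N,\qquad k:=(I-NN^T)\,\varrho_t*\mathcal E(B^\sharp h),\qquad g:=h-Bk .
\]
Then $k\in W^{2,q}$ is tangential on $\dO$, and $\|g\|_{W^{1,q}}\lesssim\|w\|_{W^{2,q}}$ uniformly in $t$. The trace inequality $\|a\|_{L^q(\dO)}\lesssim\|a\|_q^{1/q'}\|a\|_{W^{1,q}}^{1/q}$, applied to the mollification error, gives $\|g_\tg\|_{L^q(\dO)}\lesssim t^{1/q'}\|w\|_{W^{2,q}}$.

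Let $z=S_\mu g$. By \eqref{eq:green}, $\sk z\phi=-\int_\dO g_\tg\cdot R_\mu\phi$, so $\|z\|_q\lesssim t^{1/q'}\|w\|_{W^{2,q}}$. Also $\|z\|_{W^{2,q}}\lesssim\|w\|_{W^{2,q}}$. By interpolation,
\[
 Q_tw:=-\Delta(\chi z)=-\mu\chi z-2(\nabla\chi\cdot\nabla)z-z\Delta\chi
\]
has norm $\|Q_t\|\lesssim t^{1/(2q')}$. Lemma~\ref{lem:lift}(i) provides $u\in D_B$ with $u=k$ on $\dO$, depending linearly and boundedly on $w$. The field $y=w-u-\chi z$ satisfies $(D_-y)\nu=0$. So $w\mapsto-\Delta y=\Dv D_-y-\nabla\dv y$ is decomposable by Lemma~\ref{lem:div}, and $w\mapsto\Delta u$ is decomposable by (c). Hence $-\Delta\equiv\iota Q_t$.
\end{proof}

\subsection{Consequences}

\begin{corollary}\label{cor:frac}
A full realization $A$ has maximal $L^p$-regularity on finite intervals, $1<p<\infty$. For large $\om$ and $s\in(0,1)\setminus\{\frac1{2q}\}$,
\[
 D((\om+A)^s)=\begin{cases}X\cap H^{2s,q}(\Om)^d,& s<\frac12+\frac1{2q},\\
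 \{u\in X\cap H^{2s,q}(\Om)^d:(D_-u)\nu=[Bu]_\tg\},& s>\frac12+\frac1{2q}.\end{cases}
\]
\end{corollary}

\begin{proof}
The calculus gives maximal regularity and $D((\om+A)^s)=[X,D_B]_s$, see \cite{KW}. This space equals $J^{-1}[X,D_0]_s$. By interpolation $J$ is an automorphism of $H^{2s,q}(\Om)^d$. Now use \eqref{eq:fracH}, (H3), and \eqref{eq:J}.
\end{proof}

In $L^2_\si(\Om)$ the operator $A_2:=-\PP\Delta$ on $D_B^2$ is a full realization. The dichotomy also holds for extensions of its semigroup.

\begin{corollary}\label{cor:L2}
The following are equivalent.
\begin{itemize}
\item[(i)] Some $C_0$-semigroup in $L^q_\si$ agrees with $(e^{-tA_2})_{t\ge0}$ on $L^q_\si\cap L^2_\si$.
\item[(ii)] $\PP\Delta u\in L^q_\si$ and $\|\PP\Delta u\|_q\lesssim\|u\|_{W^{2,q}}$ for all $u\in D^q_B\cap D^2_B$.
\end{itemize}
In this case the negative generator of the semigroup is a full realization. In particular its domain is $D_B^q$, and it has a bounded $H^\infty$-calculus after a shift.
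\end{corollary}

\begin{proof}
Under (ii), $-\PP\Delta$ extends by density to a full realization $A$. The Neumann series for $R^\flat_\la$ and $R^A_\la$ converge for both exponents, and their terms agree on $L^q_\si\cap L^2_\si$. So the resolvents are consistent, and (i) follows.

Assume (i), with generator $-A$. For $u$ in the core $(\la+A)^{-1}C^\infty_{c,\si}$ we have $Au=A_2u$. So $\sk{Au}v=-\sk u{\Delta v}$ for $v\in D^{q'}_{B^T}\cap D^2_{B^T}$, and by density $A$ is a realization. For $g\in C^\infty_{c,\si}$ the field $z=(I-\Lambda_\eps)R_1g$ lies in $D_B^2\cap X$, and $A_2z=-\Delta z\in X$. Consistency of the resolvents gives $z\in D(A)$ and $Az=-\Delta z$. As $A$ is closed, $(I-\Lambda_\eps)R_1X\subseteq D(A)$. Now \eqref{eq:split} shows $D(A)=D_B$, and $A$ is full by the closed graph theorem. Finally $A=A_2$ on $D(A)\cap D(A_2)$, which gives (ii).
\end{proof}

\begin{remark}
(a) Let $q\le2$. By \eqref{eq:FKS} and the closed graph theorem, condition (c) just says $\Delta D_B\subseteq X+G^q$. Then every realization is a restriction of the unique full one, so only the full one is a generator. If moreover $\Om=\Om_r$ for some $r$ and $B$ is nondegenerate, the Stokes semigroup exists in $L^q_\si(\Om)$ if and only if the Helmholtz decomposition holds. In this setting the implication ``weak Neumann implies Stokes'' of \cite{GHHS,K} has a converse.

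(b) Nondegeneracy cannot be dropped from (c)$\Rightarrow$(d). Indeed (c) always holds for $B=0$, whereas (d) fails on the domain of Theorem~\ref{thm:counter}.
\end{remark}

\section{Planar domains and Lipschitz epigraphs}\label{sec:classes}

\begin{theorem}\label{thm:classes}
Let $\Om$ be a uniform $C^{2,1}$-domain such that
\begin{itemize}
\item[(i)] $d=2$ and $\Om$ is simply connected, or
\item[(ii)] $\Om=\{x_d>\gamma(x')\}$ with a globally Lipschitz function $\gamma:\R^{d-1}\to\R$.
\end{itemize}
Then, for all $q\in[2,\infty)$ and all $B$, the semigroup $(e^{-tA_2})_{t\ge0}$ extends to $L^q_\si(\Om)$, and its negative generator is a full realization. In particular the last assertion of Theorem~\ref{thm:main} and Corollary~\ref{cor:frac} apply to it.
\end{theorem}

\begin{proof}
It suffices to prove
\begin{equation}\label{eq:PDiv}
 \|\PP\Dv F\|_q\lesssim\|F\|_{W^{1,q}}
\end{equation}
for real skew-symmetric $F\in C_c^\infty(\overline\Om)^{d\times d}$. By density we may then take $F=D_-u$ with $u\in D_B^q\cap D_B^2$, and apply \eqref{eq:FKS} and Corollary~\ref{cor:L2}.

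(i) As $\Dv((1-\chi)F)\in L^2_\si$, we may assume that $F$ vanishes outside $\Om_{1/2}$. We have $\Dv F=\nabla^\perp\varphi:=(\partial_2\varphi,-\partial_1\varphi)$ with $\varphi=F_{12}$. The completion $H$ of $C_c^\infty(\Om)$ in the norm $\|\nabla\cdot\|_2$ embeds into $W^{1,2}_{\rm loc}(\R^2)$, because the complement of $\Om$ contains a disc. Let $\psi\in H$ solve $\sk{\nabla\psi}{\nabla\eta}=\sk{\nabla\varphi}{\nabla\eta}$ for all $\eta\in H$. Then $\nabla^\perp\psi\in L^2_\si$. Since $\varphi-\psi$ is harmonic and $\Om$ is simply connected, $\nabla^\perp(\varphi-\psi)$ is a gradient. Hence $\PP\Dv F=\nabla^\perp\psi$.

Take $\eta=\int_0^\psi\min(|s|,m)^{q-2}\,ds$, use the Cauchy--Schwarz inequality, and let $m\to\infty$. This gives
\[
 I:=\int_\Om|\psi|^{q-2}|\nabla\psi|^2\le\int_\Om|\psi|^{q-2}|\nabla\varphi|^2\le\|\psi\|_{L^q(\operatorname{supp}\varphi)}^{q-2}\|\nabla\varphi\|_q^2<\infty .
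\]
For $\vartheta=|\psi|^{q/2-1}\psi$ we have $\|\nabla\vartheta\|_2^2=q^2I/4$. Cover $\Om_2$ by discs $K_i$ of radius $3$ centred on $\dO$, and $\Om\setminus\Om_2$ by discs $K_i$ of radius $\frac12$ centred in that set, such that the doubled discs have bounded overlap. Then
\begin{equation}\label{eq:poinc}
 \int_{2K_i}|\psi-c_i|^q\lesssim\int_{2K_i}|\nabla\vartheta|^2
\end{equation}
for suitable constants $c_i$. For the first kind of discs we take $c_i=0$, as $\vartheta$ vanishes on a fixed portion of $2K_i$. For the second kind we let $|c_i|^{q/2-1}c_i$ be the mean of $\vartheta$ over $2K_i$, and use $|s-t|^{q/2}\lesssim\big||s|^{q/2-1}s-|t|^{q/2-1}t\big|$. In both cases \eqref{eq:poinc} then follows from Poincar\'e's inequality.

Summing over the first kind gives $\|\psi\|^q_{L^q(\Om_2)}\lesssim I$, and hence $I\lesssim\|\nabla\varphi\|_q^q$. The local $W^{1,q}$-estimates for the Dirichlet problem $\Delta\psi=\dv\nabla\varphi$ read
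\[
 \|\nabla\psi\|_{L^q(K_i\cap\Om)}\lesssim\|\psi-c_i\|_{L^q(2K_i\cap\Om)}+\|\nabla\varphi\|_{L^q(2K_i\cap\Om)} .
\]
Summing their $q$-th powers and using \eqref{eq:poinc} proves \eqref{eq:PDiv}.

(ii) By (i) we may assume $d\ge3$. We use the theorem of Dahlberg and Kenig \cite{DK} in the following form, where $^*$ denotes the nontangential maximal function. If $h$ is harmonic in a Lipschitz epigraph and $(\nabla h)^*\in L^2(\dO)$, then $\|(\nabla h)^*\|_{L^s(\dO)}\lesssim\|\partial_\nu h\|_{L^s(\dO)}$ for $1<s\le2$.

Let $g\in C_c^\infty(\Om)^d$, $v=R_1g$, and $\nabla\phi=R_1(I-\PP)g\in W^{2,2}$. Then $\Delta\phi=\dv v$ and $\partial_\nu\phi=0$. By Lemma~\ref{lem:P}, $\PP g=Pg+v-\nabla\phi$. So \eqref{eq:green} gives
\[
 \sk{\PP\Dv F}g=\sk{\Dv F}{Pg+v}-\int_\dO F\nu\cdot\nabla\phi ,
\]
and it remains to prove $\|\nabla\phi\|_{L^{q'}(\dO)}\lesssim\|g\|_{q'}$.

Put $\nabla\phi_0=\nabla\Delta^{-1}\dv\mathcal Ev$ on $\R^d$. Then $\|\nabla\phi_0\|_{W^{1,s}}\lesssim\|g\|_s$ for $s\in\{2,q'\}$. The function $h=\phi-\phi_0$ is harmonic in $\Om$, and $\nabla h\in W^{1,2}(\Om)$. The supremum of $|\nabla h|^2$ on a vertical half-line is at most the integral of $|\nabla h|^2+|\partial_d\nabla h|^2$ over it. By the mean value property, $(\nabla h)^*$ is dominated by the Hardy--Littlewood maximal function of the vertical supremum of $|\nabla h|$. Hence $(\nabla h)^*\in L^2(\dO)$. Since $q'\le2$ and $\partial_\nu h=-\partial_\nu\phi_0$, we obtain
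\[
 \|\nabla\phi\|_{L^{q'}(\dO)}\le\|(\nabla h)^*\|_{L^{q'}(\dO)}+\|\nabla\phi_0\|_{L^{q'}(\dO)}\lesssim\|\nabla\phi_0\|_{L^{q'}(\dO)}\lesssim\|g\|_{q'}.\qedhere
\]
\end{proof}

\begin{remark}
Theorem~\ref{thm:classes} goes beyond \eqref{eq:old}. Remove from the upper half-plane the closed $1$-neighbourhoods of the segments $\{4^n\}\times[0,n]$, $n\ge1$, and round off the corners in a fixed way. This domain $\Om$ satisfies (i). We claim that $L^q(\Om)^2\ne L^q_\si(\Om)+G^q$ for every $q>4$.

Otherwise the open mapping theorem and duality give $\|v\|_{q'}\le C\|v-\nabla\phi\|_{q'}$ for $v\in C^\infty_{c,\si}$ and $\nabla\phi\in G^{q'}$. This inequality is invariant under scaling. The domains $\frac1n(\Om-(4^n,0))$ lie in $\mathcal O=\{\operatorname{Im}z>0\}\setminus[0,i]$ and eventually contain each compact subset of $\mathcal O$. So the inequality holds on $\mathcal O$, and $L^{q'}_\si(\mathcal O)\cap G^{q'}(\mathcal O)=\{0\}$. But $\psi=\operatorname{Im}(z^2+1)^{-1/2}$ is harmonic in $\mathcal O$, vanishes on $\partial\mathcal O\setminus\{i\}$, and satisfies $|\nabla\psi|=|z||z^2+1|^{-3/2}$. Cutting off near $i$ and near $\infty$ shows that $\nabla^\perp\psi\in L^{q'}_\si(\mathcal O)$ for $1<q'<\frac43$. This field is also a nonzero gradient, a contradiction.
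\end{remark}

\section{A domain without Stokes semigroup}\label{sec:counter}

For $\alpha=\infty$ we read \eqref{eq:navier} as $u=0$ on $\dO$. Let $\mathcal T_\alpha$ be the space of solenoidal fields in $C_c^\infty(\overline\Om)^d$ that satisfy \eqref{eq:navier}.

\begin{theorem}\label{thm:counter}
For every $d\ge2$ there is a uniform $C^\infty$-domain $\Om\subset\R^d$ with the following property. For all $q\in(1,\infty)\setminus\{2\}$, $\alpha\in[0,\infty]$, and $\la\in\C\setminus(-\infty,0]$, there is $f\in L^q_\si(\Om)$ such that no $u\in L^q(\Om)^d$ with $\dv u=0$ and $\nu\cdot u=0$ satisfies
\begin{equation}\label{eq:vw}
 \sk u{\la v-\Delta v}=\sk fv\qquad\text{for all }v\in\mathcal T_\alpha .
\end{equation}
In particular, under a Navier condition no realization generates a semigroup in $L^q_\si(\Om)$. Under a Navier or the no-slip condition, the Stokes semigroup of $L^2_\si(\Om)$ does not extend to a $C_0$-semigroup in $L^q_\si(\Om)$.
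\end{theorem}

The domain is a network of pipes. Eddies in some of the pipes act as pumps, and incompressibility forces the resulting flux through a very different number of other pipes.

\begin{proof}
\emph{Step 1: the domain.} Let $\mathcal G$ be a connected subgraph of the nearest neighbour lattice $\Z^2\times\{0\}\subset\R^d$. Take the union of the balls of radius $\frac15$ around its vertices and the cylinders of radius $\frac1{10}$ around its edges. Round off the creases where cylinders meet balls, everywhere in the same way and within distance $\frac1{100}$. Only finitely many local shapes occur, so the result $\Om(\mathcal G)$ is a uniform $C^\infty$-domain. If $\mathcal G$ is the $x_1$-axis, we get a $1$-periodic pipe $\mathcal C$.

For odd $n\ge3$ and an integer $L\ge7$ we define a block. It contains the segments $[0,L]\times\{j\}$, $0\le j\le n^2$, grouped into bundles
\[
 I_0=\{0\},\qquad I_k=\{(k-1)n+1,\dots,kn\}\quad(1\le k\le n).
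\]
For $0\le k<n$ join the endpoints of all segments in $I_k\cup I_{k+1}$ by one vertical segment, on $x_1=L$ if $k$ is even and on $x_1=0$ if $k$ is odd. Join the left endpoints of the segments in $I_0\cup I_n$ by horizontal edges to the line $x_1=-1$. Let $\mathcal G$ consist of this line and of disjoint vertical translates of the blocks for \emph{all} pairs $(n,L)$. Put $\Om=\Om(\mathcal G)$.

Fix one block, in the coordinates above. Its \emph{junctions} are the $n+1$ components of $\{x\in\overline\Om:-\frac12<x_2<n^2+\frac12,\ x_1\notin[3,L-3]\}$. Their shapes do not depend on $L$. They link the bundles $I_0,\dots,I_n$ into a cycle, which runs through $I_k$ in the direction $(-1)^ke_1$.

\emph{Step 2: a periodic flow with vorticity.} Fix $q,\alpha,\la$. Korn's inequality, the Lax--Milgram lemma, and elliptic regularity on the compact manifold $\overline{\mathcal C}/\Z$ give smooth periodic $U,\Pi$ with
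\[
 \la U-\Delta U+\nabla\Pi=e_1,\qquad\dv U=0\quad\text{in }\mathcal C,
\]
such that $U$ satisfies \eqref{eq:navier}. We have $U\ne0$, since $e_1$ is not the gradient of a periodic function.

We claim that $D_-U\ne0$. Otherwise $U$ vanishes on an open part of $\partial\mathcal C$. For $\alpha=\infty$ this is trivial. For $\alpha<\infty$ it follows from $(\alpha+2\mathcal W)U=0$: on tangent spaces, $2\mathcal W$ equals $-10$ on the spheres and has eigenvalues in $\{0,-20\}$ on the cylinders, so $\alpha+2\mathcal W$ is invertible on one of them. The extension of $U$ by zero across this part is free of divergence and curl, and hence analytic. Thus $U=0$, a contradiction. By \eqref{eq:green} we can therefore choose $\eta\in C^\infty_{c,\si}(\mathcal C\cap\{0<x_1<1\})$ with $\sk\eta U=1$.

\emph{Step 3: a test field.} For $j\in I_k$ put $a_j=(-1)^k/|I_k|$. Let $\zeta(x_1)$ be smooth, zero outside $(1,L-1)$ and one on $[2,L-2]$, with transition profiles independent of $L$. Define $v^0=a_j\zeta U$ on the $j$-th pipe, with $U$ translated to that pipe, and $v^0=0$ elsewhere. The flux of $U$ is the same through all cross-sections, and $\sum_{j\in I_k}a_j=(-1)^k$. Hence $\dv v^0$ is compactly supported in the junctions and has mean zero in each of them.

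We correct $v^0$ inside each junction. First, there is a smooth field, compactly supported in the junction and zero on $\dO$, with divergence $-\dv v^0$. To find it, solve the divergence equation near $\dO$ by a multiple of the normal field, which is an ordinary differential equation along the normals, and cut off. The remainder is compactly supported in the interior and has mean zero, so Bogovski\u\i's operator applies \cite[Section III.3]{Gal}. Let $v^1$ be the corrected field.

If $\alpha=\infty$, put $v=v^1$. If $\alpha<\infty$, the defect $h=(\alpha+2\mathcal W)v^1-(D_-v^1)\nu$ is smooth, tangential, and compactly supported in the junctions. Extend $h\wedge\nu$ smoothly, with support in the junctions and close to $\dO$, and put
\[
 v=v^1-\tfrac12\Dv\big(\dist(\cdot,\dO)^2\,h\wedge\nu\big).
\]
The added term $z$ satisfies $z=0$ and $(D_-z)\nu=h$ on $\dO$, by the computation in Lemma~\ref{lem:lift}. So $v\in\mathcal T_\alpha$. We have $v=a_jU$ on the $j$-th pipe for $3\le x_1\le L-3$, and the corrections can be chosen independently of $L$.

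\emph{Step 4: a pressure.} For $j\in I_k$ put $b_j=\beta_ka_j$, where
\[
 (\beta_0,\dots,\beta_n)=(2,0,\dots,0)\ \text{ if }q'<2,\qquad
 (\beta_0,\dots,\beta_n)=(0,2,\dots,2)\ \text{ if }q'>2 .
\]
There is a Lipschitz function $\pi_0$ on $\Om$ with gradient $(b_j-a_j)e_1$ on the part $2<x_1<L-2$ of the $j$-th pipe, and with gradient zero elsewhere. Indeed, the increments along the pipes of one bundle agree, and the total increment around the cycle is $(L-4)\sum_k(\beta_k-1)/|I_k|=0$. We normalize $\pi_0$ to vanish outside the block. Let $\pi=\pi_0+a_j\zeta\Pi$ on the $j$-th pipe and $\pi=\pi_0$ elsewhere. Then
\[
 g:=\la v-\Delta v+\nabla\pi
\]
equals $b_je_1$ on the $j$-th pipe for $3\le x_1\le L-3$, is independent of $L$ on the junctions, and vanishes elsewhere. With $C$ independent of $n$ and $L$, and $C_n\ge1$ independent of $L$, we thus have
\[
 \|g\|_{q'}\le m_{n,L}:=CL^{1/q'}\|b\|_{\ell^{q'}}+C_n .
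\]

\emph{Step 5: conclusion.} Consider the functionals $\ell_{n,L}(f)=\sk fv/m_{n,L}$ on $X$. If $u$ is as in \eqref{eq:vw}, then $\sk u{\nabla\pi}=0$, and so $|\ell_{n,L}(f)|=|\sk ug|/m_{n,L}\le\|u\|_q$. If every $f\in X$ had such a solution, the $\ell_{n,L}$ would be uniformly bounded by the Banach--Steinhaus theorem. However, the field
\[
 f=\sum_{j=0}^{n^2}\ \sum_{i=3}^{L-4}|a_j|^{q'-2}a_j\,\eta(\cdot-ie_1-je_2)\in C^\infty_{c,\si}
\]
satisfies $\sk fv=(L-6)\|a\|^{q'}_{\ell^{q'}}$ and $\|f\|_q^q=\|\eta\|_q^q(L-6)\|a\|^{q'}_{\ell^{q'}}$. We have $\|a\|_{\ell^{q'}}^{q'}=1+n^{2-q'}$ and $\|b\|_{\ell^{q'}}^{q'}=2^{q'}\min(1,n^{2-q'})$. Hence, with $c>0$ independent of $n$,
\[
 \liminf_{L\to\infty}\|\ell_{n,L}\|\ge2c\,\frac{\|a\|_{\ell^{q'}}}{\|b\|_{\ell^{q'}}}\ge c\,n^{|1-2/q'|}.
\]
This is unbounded in $n$, which proves the first assertion.

For the remaining assertions, note that the resolvent of a realization would solve \eqref{eq:vw} for all $f\in X$. So would the resolvent of an extension of the $L^2$-semigroup, first for $f\in C^\infty_{c,\si}$ and then for all $f\in X$ by density.
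\end{proof}

\appendix
\section{Auxiliary results}

\begin{lemma}\label{lem:lift}
{\rm(i)} Let $k\in W^{2,q}(\Om)^d$ with $\nu\cdot k=0$, and let $g\in W^{1,q}(\Om)^d$. There is a skew-symmetric $\Psi\in W^{3,q}(\Om)^{d\times d}$, depending linearly and boundedly on $(k,g)$, such that $u=\Dv\Psi\in X^2$ and
\[
 \Psi=0,\qquad u=k,\qquad(D_-u)\nu=g_\tg\quad\text{on }\dO .
\]

{\rm(ii)} For every $\eps>0$ there is a bounded linear operator $\Lambda_\eps:X^2\to X^2$ with $\|\Lambda_\eps v\|_q\le\eps\|v\|_{W^{2,q}}$ and
\[
 \Lambda_\eps v=v,\qquad(D_-\Lambda_\eps v)\nu=(D_-v)\nu\quad\text{on }\dO .
\]
It acts boundedly and consistently for all exponents.
\end{lemma}

\begin{proof}
(i) Changes of variables of class $C^{2,1}$ preserve $W^{3,q}$. So the inverse trace theorem \cite[Section 1.5.1]{Gri} and a uniform partition of unity give bounded linear maps $T_1:W^{2,q}(\Om)\to W^{3,q}(\Om)$ and $T_2:W^{1,q}(\Om)\to W^{3,q}(\Om)$ such that, on $\dO$,
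\[
 T_1a=0,\quad\nabla T_1a=a\nu,\qquad T_2b=0,\quad\nabla T_2b=0,\quad\nabla^2T_2b=b\,\nu\nu^T .
\]
They are given by convolution formulas that do not depend on $q$. Applying them entrywise, we put
\[
 \Psi_1=T_1(k\wedge N),\qquad h=g-(D_-\Dv\Psi_1)N,\qquad\Psi_2=-T_2(h\wedge N).
\]
On $\dO$ we have $\Dv\Psi_1=(k\wedge\nu)\nu=k$. The field $z=\Dv\Psi_2$ satisfies $z=0$ and $\partial_lz=-\nu_lh_\tg$ there, and so $(D_-z)\nu=h_\tg$. Thus $\Psi=\Psi_1+\Psi_2$ has the stated boundary values, and $\Dv\Psi\in X$ by Lemma~\ref{lem:div}.

(ii) Take $\Psi$ from (i) with $k=v$ and $g=(D_-v)N$, and put $\Lambda_\eps v=\Dv(\chi_t\Psi)$. This field lies in $X^2$ and has the required boundary values. Since $\Psi=0$ on $\dO$, integration along lines transversal to the boundary gives, for small $t$,
\[
 t^{-1}\|\Psi\|_{L^q(\Om_t)}+\|\nabla\Psi\|_{L^q(\Om_t)}\lesssim t^{1/q}\|\Psi\|_{W^{2,q}} .
\]
Hence $\|\Lambda_\eps v\|_q\lesssim t^{1/q}\|v\|_{W^{2,q}}$, and it remains to choose $t$ small.
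\end{proof}

\end{document}
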